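\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbf R}
\newcommand{\Q}{\mathbf Q}
\newcommand{\Z}{\mathbf Z}
\newcommand{\C}{\mathbf C}
\newcommand{\CP}{\mathbf{CP}}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\Si}{\Sigma}
\newcommand{\Aa}{\mathcal A}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Dd}{\mathcal D}
\newcommand{\Ff}{\mathcal F}
\newcommand{\Ii}{\mathcal I}
\newcommand{\Jj}{\mathcal J}
\newcommand{\Ss}{\mathcal S}
\newcommand{\Zz}{\mathcal Z}
\newcommand{\Emb}{\mathrm{Emb}}
\newcommand{\IEmb}{\Im\mathrm{Emb}}
\newcommand{\Symp}{\mathrm{Symp}}
\newcommand{\SFr}{\mathrm{SFr}}
\newcommand{\U}{\mathrm U}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\BB}{\mathrm B}
\DeclareMathOperator{\coker}{coker}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

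\begin{document}

\title[Symplectic balls without inflation]{The space of symplectic balls in
$S^2\times S^2$: a proof without inflation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be the product of two spheres of areas $\mu\in(1,2]$ and $1$. Lalonde
and Pinsonnault showed that the space of symplectic balls of capacity $c$ in $M$
is homotopy equivalent to $M$ for $c<\mu-1$, and found its rational homotopy
groups for $c\ge\mu-1$. We give a shorter proof, which uses neither blow-ups nor
inflation, and needs no information on the topology of $\Symp(M)$. The
symplectomorphisms supported away from a ball and a fiber act on a contractible
space of almost complex structures with two or three strata, and each stratum is
weakly equivalent to this group. Both halves of the theorem then follow from the
Thom isomorphism.
\end{abstract}

\maketitle
\tableofcontents

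\section{Introduction}

Let $M=(S^2\times S^2,\om)$ be the product of a sphere of area $\mu$ with a
sphere of area $1$, and let $B$ and $F$ be the homology classes of these two
factors. Write $\Emb(c,\mu)$ for the space of symplectic embeddings into $M$ of
the ball
$$
B^4(c)=\{(z,w)\in\C^2 : \pi(|z|^2+|w|^2)\le c\},
$$
and $\IEmb(c,\mu)=\Emb(c,\mu)/\Symp(B^4(c))$ for the space of their images.
Throughout the paper
$$
1<\mu\le2,\qquad \la=\mu-1,\qquad 0<c<1,
$$
larger balls being excluded by nonsqueezing. Our purpose is to give a new proof
of the main result of \cite{LP}.

\begin{theorem}[{Lalonde--Pinsonnault \cite[Theorem 1.7]{LP}}]\label{thm:main}
\leavevmode
\begin{enumerate}
\item If $c<\la$, then $\IEmb(c,\mu)$ is homotopy equivalent to $S^2\times S^2$.
\item If $c\ge\la$, then $\pi_k(\IEmb(c,\mu))\otimes\Q$ is $\Q^2$, $\Q^3$, $\Q$
for $k=2,3,4$ respectively, and is zero for all other $k$. In this case
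$\IEmb(c,\mu)$ is not homotopy equivalent to a finite CW-complex.
\end{enumerate}
\end{theorem}

The proof in \cite{LP} presents $\IEmb(c,\mu)$ as the quotient of $\Symp(M)$ by
the symplectomorphism group of a blow-up. The rational homotopy of the first
group is taken from Abreu \cite{Ab}. That of the second is computed from a
stratification, by means of Hopf algebras. The dependence on $c$ is controlled
by inflation, along curves supplied by Seiberg--Witten theory. The last
assertion of (2) was announced in \cite{LP} and proved in \cite{AL,Pi}.
Pinsonnault \cite{Pi} treated all $\mu$ by combining inflation with a duality
between blow-downs and with the computations of Abreu and McDuff \cite{AM}.
Finer descriptions are due to Anjos and Lalonde \cite{AL} and to Anjos, Lalonde
and Pinsonnault \cite{ALP}. Blow-ups and inflation remain the basic tools in
recent work on several balls \cite{AKP1,AKP2}; the delicate points of the
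inflation lemma are explained in \cite{CPP}.

Here we stay in $M$ and use a smaller group. A \emph{marked ball} is a pair
$(\iota,A)$, where $\iota$ is a germ along $B^4(c)$ of a symplectic embedding
into $M$, and $A$ is an embedded symplectic sphere in class $F$ that coincides
with $\iota(\{w=0\})$ near $B_c=\iota(B^4(c))$. Let $K_c$ be the group of
symplectomorphisms that are the identity near $B_c\cup A$. Shrinking the ball
gives inclusions $K_c\subset K_{c'}$ for $0<c'<c$.

\begin{theorem}\label{thm:BK}
The classifying space $\BB K_c$ is simply connected, its integral homology is
free of finite rank, and
$$
H^*(\BB K_c;\Z)=
\begin{cases}
\Z\oplus\Z u & \text{if } c\ge\la,\\
\Z\oplus\Z u\oplus\Z v,\quad u^2=2v, & \text{if } c<\la,
\end{cases}
$$
where $\deg u=2$. The maps $\BB K_c\to\BB K_{c'}$ pull $u$ back to $u$.
\end{theorem}

The idea is the following. The group $K_c$ acts on the contractible space of
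tame almost complex structures that are standard on $B_c$ and preserve $A$. For
such a structure, the holomorphic sphere in class $B-F$ is absent, or misses the
center of the ball, or passes through it. The last case occurs exactly when
$c<\la$. We show in Section~\ref{se:strata} that each of these strata is weakly
equivalent to $K_c$ itself. Each therefore contributes one generator to the
cohomology of $\BB K_c$, in the degree given by its codimension
(Section~\ref{se:ring}). A structure that is standard on a ball is standard on
every smaller ball, so different capacities are compared by an inclusion. This
is what replaces inflation.

In Section~\ref{se:homotopy} we deduce the next statement, from which
Theorem~\ref{thm:main} is read off. Let $Q=S^2\cup e^4$ be the complex whose
attaching map has Hopf invariant $2$.

\begin{theorem}\label{thm:fiber}
There is a homotopy fibration $X_c\to\IEmb(c,\mu)\to S^2\times S^2$. The space
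$X_c$ is weakly contractible if $c<\la$, and is weakly equivalent to the
homotopy fiber of $S^2\hookrightarrow Q$ if $c\ge\la$.
\end{theorem}

A fibration of this kind was obtained in \cite{AL}, with the fiber written as
$\Omega\Si^2\SO(3)/\Omega S^3$. Our contribution is the proof. Its symplectic
input consists of Moser's method, the basic theory of holomorphic spheres, and
two theorems on $\R^4$. Tools of this kind are already needed for Abreu's
computation, which is only one ingredient of the earlier proofs. We use no
result of \cite{LP}, and we do not assume that $\Emb(c,\mu)$ is connected.

Several ideas are borrowed. Studying a stratum through its curves and their
complement is the method of Gromov \cite{Gr} and Abreu \cite{Ab}, and our three
strata are the blown-down forms of those of \cite{LP}. Abreu, Granja and
Kitchloo \cite{AGK} compare two stratified spaces through a transverse
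inclusion, in their case that of integrable structures into almost complex
ones. The equivariant Thom isomorphism is used as in Atiyah and Bott \cite{AB}.
The rescaling in Lemma~\ref{le:straight} is a weighted form of the radial maps
familiar from the blow-up construction \cite{MP}. The limit $c\to0$ is taken as
in \cite{LP,AKP1}. Smaller debts are noted where they occur.

\section{A framework for the study of marked balls}\label{se:frame}

Spaces of maps, submanifolds and tensors carry the $C^\infty$ topology. A space
defined by a condition that holds \emph{near} a compact set is a direct limit
over neighborhoods, taken in compactly generated spaces. Thus the members of a
compact family satisfy the condition on a common neighborhood. The words
\emph{equivalence}, \emph{contractible} and \emph{fibration} mean weak homotopy
equivalence, weakly contractible and Serre fibration. Symplectic spheres are
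embedded.

Set $G=\Symp(M)$. It acts trivially on homology because $\mu\ne1$. For a compact
set $T$, let $G(T)$ be the group of elements equal to the identity near $T$. We
use $\iota$ to regard $(z,w)$ as coordinates near $B_c$, and we write
$p=\iota(0)$.

\subsection{The results that we quote}

We use Gromov compactness, positivity of intersections, the adjunction formula
and the Fredholm theory of holomorphic spheres \cite{MS}. We use Smale's theorem
\cite{Sm} in its area-preserving form: $\Symp(S^2)\simeq\SO(3)$, and the
compactly supported symplectomorphisms of an open disc form a contractible
group. The two theorems on $\R^4$ are the following.

\begin{theorem}[{Gromov, McDuff; see \cite{Gr} and \cite[\S\S9.4--9.5]{MS}}]
\label{thm:R4}
\leavevmode
\begin{enumerate}
\item The group of compactly supported symplectomorphisms of a star-shaped open
subset of $\R^4$ is contractible.
\item Let $N$ be a connected symplectic $4$-manifold with no symplectic sphere
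of self-intersection $-1$. Let $P\subset\R^4$ be compact and star-shaped, and
let $j$ identify $\R^4-P$ symplectically with the complement of a compact subset
of $N$, matching the ends. Then some symplectomorphism $\R^4\to N$ agrees with
$j$ outside any prescribed neighborhood of $P$.
\end{enumerate}
\end{theorem}

The four lemmas of this section are standard. We include proofs for
completeness.

\subsection{Tame almost complex structures}

\begin{lemma}\label{le:curves}
For every tame $J$ there is a unique $J$-sphere in class $F$ through $p$. In
addition, there is either a unique $J$-sphere in class $B$ through $p$ or a
unique $J$-sphere in class $B-F$, but not both. These spheres are embedded and
vary continuously with $J$, and the second alternative is a closed condition.
\end{lemma}

\begin{proof}
A simple sphere in class $aB+bF$ satisfies $a\mu+b>0$ and, by adjunction,
$(a-1)(b-1)\ge0$, with equality only if it is embedded. So either its class is
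$F$ or $a\ge1$, and $a=1$ implies $b\ge-1$. Hence $F$ and $B-F$ cannot
degenerate, while $B$ can degenerate only to $(B-F)+F$. The Gromov invariants
counting spheres through $p$ in the classes $F$ and $B$ equal $1$, as the product
structure shows. The claims now follow from compactness and positivity of
intersections, since $B\cdot(B-F)=-1$.
\end{proof}

\begin{lemma}\label{le:convex}
The space of tame structures that are standard on $B_c$ and preserve the tangent
planes of some given spheres is, if nonempty, a convex open set of a Fr\'echet
space, in a natural chart centered at any of its points.
\end{lemma}

\begin{proof}
We use S\'evennec's chart (see \cite{Au}). Fix a member $J_1$. Every tame $J$ is
uniquely of the form $(1+S)J_1(1+S)^{-1}$ with $SJ_1=-J_1S$, namely with
$S=(J+J_1)^{-1}(J_1-J)$. The endomorphisms $S$ that occur are those for which
$\om((1+S)v,(1+S)J_1v)>0$ for all $v\ne0$. This expression is concave in $S$,
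because its quadratic part is $-\om(Sv,J_1Sv)$. The other conditions are linear:
$S$ vanishes on $B_c$ and preserves the given planes.
\end{proof}

\subsection{Neighborhoods and reparametrizations}

\begin{lemma}\label{le:local}
Let $W$ be $B_c$ or $B_c\cup A$, and let $\Si$ be a symplectic sphere that meets
$W$ in a point or a closed disc.
\begin{enumerate}
\item Let $j$ be a symplectic embedding of a neighborhood of $W$ into a
$4$-manifold. Suppose that near $W$ it identifies $\Si$ with a symplectic sphere
$\Si'$ of the same area and self-intersection. Then the germ of $j$ extends to a
symplectic embedding of a neighborhood of $W\cup\Si$ that takes $\Si$ to $\Si'$.
\item The orbit map from $G(W)$ to the space of symplectic spheres that agree
with $\Si$ near $W$ is a fibration. The inclusion of $G(W\cup\Si)$ in the
stabilizer of $\Si$ is an equivalence.
\item The orbit map $G\to\Emb(c,\mu)$ has local sections at the points of its
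image. The inclusion of $G(B_c)$ in the pointwise stabilizer of $B_c$ is an
equivalence.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Since the areas agree, $j$ extends to an area-preserving map $\Si\to\Si'$.
Since the self-intersections agree, $dj$ extends to an isomorphism of symplectic
normal bundles. Now apply the relative symplectic neighborhood theorem.

For the other two parts we need a \emph{cut-off argument}. Let $T$ be $B_c$ or
$W\cup\Si$. Consider a compact family of symplectomorphisms $\phi$ that have the
$1$-jet of the identity along $T$. Over a simply connected neighborhood of $T$,
a Weinstein chart of the diagonal presents the graph of $\phi$ as the graph of
$dh$, where $h$ has zero $2$-jet along $T$. Choose functions $\chi_\delta$ equal
to $1$ near $T$, supported within distance $\delta$ of $T$, with $k$th
derivatives $O(\delta^{-k})$. Then $\chi_\delta h\to0$ in $C^2$. So for small
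$\delta$ the functions $t\chi_\delta h$, $0\le t\le1$, are generating functions
of symplectomorphisms $\psi_t$. The homotopy $\psi_t^{-1}\phi$ keeps the $1$-jet
along $T$, ends in $G(T)$, and preserves the subgroups $G(W)$ and $G(T)$.

(3) The local sections are given by Hamiltonian isotopy extension, and the
second claim is the cut-off argument.

(2) Parametrize an isotopy of $\Si$ by area-preserving maps that are constant in
time near $W$. Contracting its velocity with $\om$ gives a closed $1$-form with
compact support in the open disc $\Si-W$. This form has a compactly supported
primitive, so the isotopy is induced by a Hamiltonian vanishing near $W$. The
construction works in families, so the orbit map is a fibration.

Now restrict the stabilizer to $\Si$. The image lies in the contractible group
of compactly supported symplectomorphisms of $\Si-W$. On the kernel, take the
normal derivative. It lies in the group of compactly supported maps
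$\Si-W\to\mathrm{SL}_2(\R)$, which is equivalent to $\Omega^2S^1$ and is also
contractible. Both restriction maps are fibrations: one lifts paths by cutting
off Hamiltonians that are constant, respectively quadratic, on the normal
fibers. The cut-off argument applies to the last kernel.
\end{proof}

The next lemma only serves to pass from embeddings to their images. It appears
as \cite[Lemma 2.1]{LP}, and our proof follows the same lines.

\begin{lemma}\label{le:reparam}
The projection $\Emb(c,\mu)\to\IEmb(c,\mu)$ has local sections, and the
inclusion $\U(2)\subset\Symp(B^4(c))$ is an equivalence.
\end{lemma}

\begin{proof}
Let $B'$ be the image of an embedding close to $\iota$. The characteristics of
$\partial B'$ are closed, have action $c$, and are close to Hopf circles.
Project each one orthogonally to the complex line that best approximates it in
the $L^2$ sense, and then radially to $\partial B_c$. Extend the inverse of this
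map, by a fixed extension operator, to a diffeomorphism $f:B_c\to B'$ close to
the identity. If $\theta$ is the Liouville form, then $\alpha=f^*\theta-\theta$
has zero integral over each Hopf circle of $\partial B_c$. After subtracting an
exact form, $\alpha$ vanishes on the tangents to these circles. The Moser field
of $\om+t\,d\alpha$ is then tangent to $\partial B_c$. Its flow corrects $f$ to
a symplectic parametrization that depends continuously on $B'$ alone.

Let $\Dd$ be the group of orientation-preserving diffeomorphisms of
$\partial B^4(c)$ that preserve the restriction of $\om$. Isotopy extension
gives fibrations
$$
\Symp(B^4(c))\to\Dd\to\Symp(\CP^1)\simeq\SO(3).
$$
The kernel of the second map preserves each oriented Hopf circle, so it is
equivalent to $C^\infty(S^2,S^1)\simeq S^1$. Hence $\U(2)\to\Dd$ is an
equivalence. For an element of the kernel of the first map, the derivative along
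the boundary is a shear in the Hopf direction. This shear is removed by the flow
of a Hamiltonian that is quadratic in the distance to the boundary and linear in
the shear. By the cut-off argument along the boundary, the kernel is therefore
equivalent to the compactly supported group of the open ball. That group is
contractible by Theorem~\ref{thm:R4}(1).
\end{proof}

\section{The homotopy type of the strata}\label{se:strata}

\subsection{Three strata and their toric models}

Fix a marked ball and put $W=B_c\cup A$, so that $K_c=G(W)$. Let $\Jj_c$ be the
space of tame structures that are standard on $B_c$ and make $A$ holomorphic. It
is nonempty, and contractible by Lemma~\ref{le:convex}. For $J\in\Jj_c$, let
$C_J$ be the sphere in class $B$ or $B-F$ given by Lemma~\ref{le:curves}. It
meets $A$ exactly once, transversally. Thus $\Jj_c$ is the disjoint union of the
$K_c$-invariant sets
\begin{align*}
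\Ss_0&=\{J : [C_J]=B\},\\
\Ss_1&=\{J : [C_J]=B-F,\ p\notin C_J\},\\
\Ss_2&=\{J : [C_J]=B-F,\ p\in C_J\}.
\end{align*}
If $J\in\Ss_2$, then $C_J\cap B_c$ is a complex curve through the center of the
ball, so its area is at least $c$ by the monotonicity inequality. The sphere
$C_J$ has area $\la$ and is not contained in the ball. Therefore
\begin{equation}\label{eq:empty}
\Ss_2=\emptyset\quad\text{if } c\ge\la.
\end{equation}

For $k=0,1$ consider the Delzant polygon
$$
\Delta_k=\{(x,y) : 0\le y\le1,\ 0\le x\le\mu+k-2ky\}.
$$
Its toric manifold is the product for $k=0$ and the second Hirzebruch surface
for $k=1$. It is classical that both are symplectomorphic to $M$, with the right
edge in class $F$ and the top edge in class $B-kF$ (see \cite{Ab,AM}). A
triangle cut off at a vertex, with sides of lattice length $c$, is the image of
a ball of capacity $c$. We define three models $M^i$ as follows.
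\begin{center}
\begin{tabular}{cccc}
$i$ & polygon & center of the ball & defined when\\ \hline
$0$ & $\Delta_0$ & top right vertex & $c<1$\\
$1$ & $\Delta_1$ & bottom right vertex & $c<1$\\
$2$ & $\Delta_1$ & top right vertex & $c<\la$
\end{tabular}
\end{center}
In each case the sphere over the right edge marks the ball. Let $W^i$ be its
union with the ball, and let $C^i$ be the sphere over the top edge. For $i=0,2$
the sphere $C^i$ is $\{z=0\}$ near the ball, and for $i=1$ it misses the ball.

The complement $V^i=M^i-(W^i\cup C^i)$ is the set of $(z_1,z_2)\in\C^2$ for
which $(\pi|z_1|^2,\pi|z_2|^2)$ lies in three open half-planes containing the
origin. It is therefore a bounded star-shaped domain, and
$t\overline{V^i}\subset V^i$ for $0\le t<1$.

By Lemma~\ref{le:local}(1) there is a symplectomorphism $j_i$ from a
neighborhood of $W^i$ to a neighborhood of $W$ that identifies the marked balls.

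\begin{prop}\label{prop:strata}
Suppose that $\Ss_i$ is nonempty. Then the germ of $j_i$ extends to a
symplectomorphism $M^i\to M$, and the orbit maps $K_c\to\Ss_i$ are equivalences.
\end{prop}

Let $\Cc_i$ be the space of symplectic spheres in $M$ that lie in the class of
$C^i$ and agree with $j_i(C^i)$ near $W$. Let $\Ss_i'$ be the space of pairs
$(J,C_J)$ in $\Ss_i\times\Cc_i$. We need the following lemma, whose proof
occupies \S\ref{ss:straight}.

\begin{lemma}\label{le:normal}
The map $\Ss_i'\to\Ss_i$ is an equivalence.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:strata}]
By the lemma, $\Cc_i$ is nonempty. Take any $C\in\Cc_i$. By
Lemma~\ref{le:local}(1), the germ of $j_i$ extends to a map $j$ identifying
neighborhoods of $W^i\cup C^i$ and $W\cup C$. For $t<1$ close to $1$, form the
symplectic manifold
$$
N=\bigl(M-(W\cup C)\bigr)\cup_j\bigl(\R^4-t\overline{V^i}\bigr),
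$$
where the gluing is along $V^i-t\overline{V^i}$. Every class in $H_2(N)$ comes
from $M-(W\cup C)$. It is then zero in $M$, because $A$ and $C$ span $H_2(M)$.
So the intersection form of $N$ vanishes, and Theorem~\ref{thm:R4}(2) applies.
It yields a symplectomorphism $V^i\to M-(W\cup C)$ equal to $j$ outside a
compact set. Together with $j$, this defines a symplectomorphism
$\Phi_C:M^i\to M$ that extends the germ of $j_i$ and takes $C^i$ to $C$.

The elements $\Phi_{C'}\Phi_C^{-1}$ show that $K_c$ acts transitively on
$\Cc_i$. By Lemma~\ref{le:local}(2), the orbit map $K_c\to\Cc_i$ is a fibration
with fiber equivalent to $G(W\cup C)$. This is the compactly supported group of
$V^i$, which is contractible by Theorem~\ref{thm:R4}(1). Hence $K_c\to\Cc_i$ is
an equivalence.

The projection $\Ss_i'\to\Cc_i$ is equivariant, so it is a fibration too:
homotopies in $\Cc_i$ lift to $K_c$. Its fibers are contractible by
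Lemma~\ref{le:convex}. It follows that both maps $K_c\to\Ss_i'\to\Ss_i$ are
equivalences.
\end{proof}

\subsection{Straightening the curves}\label{ss:straight}

The main step is to make a curve linear in the whole ball, while keeping $J$
tame and standard there.

\begin{lemma}\label{le:straight}
Consider a compact family of pairs $(J,\Si)$, where $J$ is tame and standard on
$B_c$ and $\Si$ is an embedded $J$-sphere. Suppose that either
\begin{enumerate}
\item[(i)] no $\Si$ contains $p$, or
\item[(ii)] every $\Si$ passes through $p$, transversally to $\{w=0\}$.
\end{enumerate}
Then the family can be deformed through such pairs until, near $B_c$, every
$\Si$ is empty in case {\rm(i)} and equal to $\{z=0\}$ in case {\rm(ii)}. The
deformation is induced by isotopies that are supported arbitrarily close to
$B_c$ and preserve $p$ and $\{w=0\}$. A curve that already has the final form,
or is tangent to $\{z=0\}$ at $p$, keeps that property throughout.
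\end{lemma}

\begin{proof}
We pull the pairs back by three isotopies in turn.

\emph{Step 1.} Use a $C^1$-small radial isotopy that is a contracting homothety
near $B_c$. Tameness is an open condition, so it is preserved. The structures
become standard on a slightly larger ball $B'$.

\emph{Step 2.} Put $\Lambda(z,w)=(z,(1+\eps)w)$ and
$H(x)=\frac12\langle\Lambda x,x\rangle$. For small $\eps>0$, the function $H$
has sublevel sets $E$ and $E'$ with $B_c\Subset E\Subset E'\Subset B'$. Choose a
nondecreasing function $\beta$ such that $\beta(H)=-1$ on $E$ and $\beta(H)=0$
outside $E'$. For $t\ge0$ set
$$
\sigma_t(x)=e^{t\beta(H(x))\Lambda}x .
$$
With $n=\Lambda x$, we have
$$
d\sigma_t=e^{t\beta\Lambda}\circ P,\qquad
P(v)=v+t\beta'\,\langle n,v\rangle\, n .
$$
The map $P$ stretches the real line $\R n$ by a factor at least $1$ and fixes
its orthogonal complement. So $\sigma_t$ is a local diffeomorphism. Being the
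identity outside $E'$, it is a diffeomorphism.

Let $J_0$ be the standard structure. Since $e^{t\beta\Lambda}$ is complex
linear, $\sigma_t^*J=P^{-1}J_0P$ on $E'$. This structure preserves the plane
$\C n$ and its orientation, and equals $J_0$ on the orthogonal plane. It is
therefore tame, \emph{for every} $t\ge0$. It is standard on $E$, where
$\sigma_t(z,w)=(e^{-t}z,e^{-(1+\eps)t}w)$.

In case (i), $\sigma_t^{-1}(\Si)$ misses $E$ for large $t$, and we are done. In
case (ii), $\Si$ is given near $p$ by $z=g(w)$, with $g$ holomorphic and
$g(0)=0$. For large $t$, the part of $\sigma_t^{-1}(\Si)$ in $E$ is the graph of
$$
g_t(w)=e^{t}g\bigl(e^{-(1+\eps)t}w\bigr).
$$
The $C^1$ norm of $g_t$ there is $O(e^{-\eps t})$, uniformly over the family.

\emph{Step 3.} Fix a function $\chi$ supported in the interior of $E$ and equal
to $1$ near $B_c$. For $t$ large, the isotopy
$$
(z,w)\mapsto\bigl(z+s\chi(z,w)g_t(w),\,w\bigr),\qquad 0\le s\le1,
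$$
is $C^1$-small, and it is holomorphic near $B_c$. Since the structures equal
$J_0$ on $E$, their pull-backs stay tame and standard on $B_c$. At $s=1$ the
curve is $\{z=0\}$ near $B_c$. The remaining assertions are visible in the
formulas.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{le:normal}]
It suffices to deform any compact family in $\Ss_i$ into $\Ss_i'$, in such a way
that subfamilies lying in $\Ss_i'$ stay there. The isotopies of
Lemma~\ref{le:straight} preserve $A$, so that lemma settles the cases $i=0,2$.

For $i=1$ it makes the curves $C_J$ disjoint from $B_c$. They then meet $A$ in
the open disc $A-B_c$. Contract this disc to the point $q=A\cap j_1(C^1)$, and
drag each intersection point along its path by a Hamiltonian isotopy that
preserves $A$ and is supported away from $B_c$. For a constant path, take the
constant isotopy. All the curves now pass through $q$.

The model provides Darboux coordinates $(\xi,\eta)\in\R^2\times\R^2$ at $q$ in
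which $A=\{\eta=0\}$ and $j_1(C^1)=\{\xi=0\}$. Near $q$, write $C_J$ as
$\xi=f(\eta)$, and put $L=df(0)$. Push $J$ forward by
$$
\psi_t(\xi,\eta)=\bigl(\xi-t\chi(\xi,\eta)f(\eta),\,\eta\bigr),
\qquad0\le t\le1.
$$
Here $\chi$ is a logarithmic cut-off (compare \cite{Go}): it takes values in
$[0,1]$, equals $1$ near $0$, and both its support and $\sup|x|\,|d\chi(x)|$ are
as small as we wish. The maps $\psi_t$ fix $A$, and $\psi_1(C_J)$ is $\{\xi=0\}$
near $q$. If $f$ vanishes near $0$, they are the identity near $q$.

It remains to check tameness. On the support of $\chi$, the derivative $d\psi_t$
is uniformly close to one of the shears $P_s(\xi,\eta)=(\xi-sL\eta,\eta)$,
$0\le s\le1$. So it is enough that $(P_s)_*J(q)$ be tame. For $s=1$, this
structure preserves the two coordinate planes and their orientations, and so is
tame. For $s<1$, put $R(\xi,\eta)=(r\xi,\eta)$ with $r=1-s$. The map $R^{-1}P_s$
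is a scalar on $T_qA$ and the identity on $T_qC_J$, so it commutes with $J(q)$.
Thus $(P_s)_*J(q)=R_*J(q)$. Finally,
$$
R^*\om=r^2\om+(1-r^2)\,d\eta_1\wedge d\eta_2 .
$$
This form tames $J(q)$, because $J(q)$ induces a positively oriented complex
structure on $T_qM/T_qA$.
\end{proof}

\section{The cohomology ring of $\BB K_c$}\label{se:ring}

\subsection{The normal bundles of the strata}

Put $\Zz=\Ss_1\cup\Ss_2$, and let $e:\Zz\to A$ be the $K_c$-invariant map that
sends $J$ to the point $C_J\cap A$. Thus $\Ss_2=e^{-1}(p)$.

\begin{lemma}\label{le:bundle}
\leavevmode
\begin{enumerate}
\item The set $\Zz$ is a closed submanifold of $\Jj_c$ of codimension $2$. Its
normal bundle is equivariantly isomorphic to the bundle with fibers
$\Lambda^2_{\C}(T_{e(J)}M,J)$, and so is oriented.
\item For $c'<c$, the inclusion $\Jj_c\to\Jj_{c'}$ is transverse to the
corresponding submanifold of $\Jj_{c'}$ and respects these isomorphisms.
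\item The map $e$ is a submersion at every point of $\Ss_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
We count zeros as in \cite{HLS}. A real-linear Cauchy--Riemann operator on a
line bundle of degree $d$ over the sphere has real index $2d+2$, and the zeros
of its nonzero solutions are isolated and positive \cite[Appendix C]{MS}.

Let $J\in\Zz$ and $C=C_J$, and let $D$ be the linearized operator on the normal
bundle $\nu$ of $C$. As $\deg\nu=-2$, the operator $D$ is injective and
$\dim\coker D=2$. The dual of $\coker D$ is the kernel of the adjoint $D^*$,
which is a Cauchy--Riemann operator on $T^*C\otimes_\C\nu^*$. This bundle has
degree $0$, so \emph{a nonzero element of $\ker D^*$ vanishes nowhere}.

This has two consequences. First, the variations of $J$ supported near a point
of $C-W$ map onto $\coker D$. By the implicit function theorem and
Lemma~\ref{le:curves}, $\Zz$ is therefore a closed submanifold, locally a graph
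over a subspace of codimension $2$, with normal space $\coker D$. Second,
evaluation at $q=e(J)$ is an isomorphism
$$
\ker D^*\longrightarrow T_q^*C\otimes_\C\nu_q^*=\Lambda^2_\C T_q^*M .
$$
Dualizing gives (1). The same variations and the same isomorphism serve for
$c'$, which gives (2).

For (3), take a vector field $Y$ that is tangent to $A$ and constant near $B_c$.
The Lie derivative $\mathcal L_YJ$ vanishes on $B_c$ and preserves $TA$, so it
is tangent to $\Jj_c$. Under this variation the curve $C$ persists to first
order, with velocity $-Y$. Hence $\mathcal L_YJ$ is tangent to $\Zz$, and $de$
sends it to $-Y(p)$, which is an arbitrary vector of $T_pA$.
\end{proof}

\begin{cor}\label{cor:transitive}
The group $G$ acts transitively on the marked balls of capacity $c$, and $K_c$
is connected. The strata $\Ss_0$ and $\Ss_1$ are nonempty, and $\Ss_2$ is
nonempty if and only if $c<\la$.
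\end{cor}

\begin{proof}
The set $\Ss_0$ is the complement of a closed submanifold of codimension $2$ in
a convex open set, so it is nonempty and connected. By
Proposition~\ref{prop:strata}, $K_c$ is connected and every marked ball is
isomorphic to that of $M^0$. In particular our marked ball is isomorphic to that
of each model $M^i$ that is defined. In such a model, the marking sphere and
$C^i$ are coordinate planes near the ball and near their crossing, so some
compatible structure that is standard on the ball preserves both. This gives a
point of $\Ss_i$. The remaining case is \eqref{eq:empty}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:BK}}

For a $K_c$-space $X$, write $X_h=\mathrm EK_c\times_{K_c}X$. We use the
equivariant Thom isomorphism in the following form (see \cite{Ee} for function
spaces and \cite{AB} for the equivariant version). Let $Z$ be a closed invariant
submanifold of codimension $2$ in a manifold $X$, with invariantly oriented
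normal bundle. Then
$$
H^k\bigl(X_h,(X-Z)_h;\Z\bigr)\cong H^{k-2}(Z_h;\Z),
$$
and likewise in homology. The Thom class corresponds to $1$, and its square
corresponds to the equivariant Euler class of the normal bundle. The Thom class
is natural under equivariant transverse maps.

Since $\Jj_c$ is contractible, $(\Jj_c)_h\simeq\BB K_c$. This space is simply
connected because $K_c$ is connected. By Proposition~\ref{prop:strata}, each
nonempty $(\Ss_i)_h$ is contractible. Therefore
\begin{equation}\label{eq:thom}
\widetilde H^k(\BB K_c)=H^k\bigl((\Jj_c)_h,(\Ss_0)_h\bigr)\cong H^{k-2}(\Zz_h).
\end{equation}
Let $u$ be the Thom class. By Lemma~\ref{le:bundle}(2), it is compatible with
the maps $\BB K_c\to\BB K_{c'}$.

If $c\ge\la$, then $\Zz_h=(\Ss_1)_h$ is contractible, so the reduced cohomology
is $\Z u$.

If $c<\la$, Lemma~\ref{le:bundle}(3) allows us to apply the Thom isomorphism a
second time:
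$$
\widetilde H^k(\Zz_h)=H^k\bigl(\Zz_h,(\Ss_1)_h\bigr)\cong H^{k-2}\bigl((\Ss_2)_h\bigr).
$$
Since $\Ss_2=e^{-1}(p)$, this gives $\widetilde H^*(\Zz_h)=\Z\,e^*a$, where $a$
is the positive generator of $H^2(A)$. Let $v$ correspond to $e^*a$ under
\eqref{eq:thom}. The group $K_c$ acts trivially on $TM|_A$, and the first Chern
class of a symplectic bundle does not depend on the choice of a tame structure.
So by Lemma~\ref{le:bundle}(1), the normal bundle of $\Zz$ has equivariant Euler
class $e^*c_1(TM|_A)=2e^*a$. This says that $u^2=2v$.

The same isomorphisms in homology show that $H_*(\BB K_c;\Z)$ is free of finite
rank. \qed

\section{The homotopy type of $\IEmb(c,\mu)$}\label{se:homotopy}

We first show that the marking does not affect the comparison of two capacities.

\begin{lemma}\label{le:compare}
The group $G$ acts transitively on $\Emb(c,\mu)$. For $c'<c$, the restriction
$\Emb(c,\mu)\to\Emb(c',\mu)$ and the map $\BB K_c\to\BB K_{c'}$ have equivalent
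homotopy fibers.
\end{lemma}

\begin{proof}
Take any embedding and extend it to a germ $\iota$. Let $\Aa_c$ be the space of
spheres $A$ that mark it, and let $\Ii_c$ be the contractible space of all tame
structures that are standard on $B_c$. The tangent line at $p$ to the $F$-sphere
defines a map $\Ii_c\to\CP^1$. This map is a fibration, because paths of unitary
rotations of the ball extend to Hamiltonian isotopies of $M$. Let $\Ff_c$ be its
fiber over the line $\{w=0\}$. The homotopy sequences show that
$\Ff_c\to\Ff_{c'}$ is an equivalence.

Let $\Ff_c'\subset\Ff_c\times\Aa_c$ be the space of pairs $(J,A)$ such that $A$
is $J$-holomorphic. By Lemma~\ref{le:straight}, with $z$ and $w$ exchanged,
$\Ff_c'\to\Ff_c$ is an equivalence. In particular every embedding can be marked.
Corollary~\ref{cor:transitive} now shows that $G$ is transitive on
$\Emb(c,\mu)$, and that $L_c=G(B_c)$ is transitive on $\Aa_c$. As in the proof
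of Proposition~\ref{prop:strata}, the equivariant map $\Ff_c'\to\Aa_c$ is then a
fibration with contractible fibers. Consequently $\Aa_c\to\Aa_{c'}$ is an
equivalence.

Parts (2) and (3) of Lemma~\ref{le:local} give homotopy fibrations
$$
\Aa_c\to\BB K_c\to\BB L_c,\qquad\qquad \Emb(c,\mu)\to\BB L_c\to\BB G,
$$
both natural in $c$. The terms $\Aa_c$ and $\BB G$ are unchanged, up to
equivalence, when $c$ is replaced by $c'$. So each of the two maps in the
statement has the same homotopy fiber as $\BB L_c\to\BB L_{c'}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fiber}]
Let $\SFr$ be the bundle of symplectic frames of $M$. Taking the $1$-jet at the
origin gives a $G$-equivariant fibration $\Emb(c,\mu)\to\SFr$. Let $X_c$ be its
fiber through $\iota$. Dividing by $\U(2)$ gives a fibration
$$
X_c\to\Emb(c,\mu)/\U(2)\to\SFr/\U(2).
$$
Its base is equivalent to $M$, and its total space is equivalent to
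$\IEmb(c,\mu)$ by Lemma~\ref{le:reparam}.

Suppose that $c'<c<\la$. By Theorem~\ref{thm:BK}, the map $\BB K_c\to\BB K_{c'}$
pulls $u$ back to $u$, and hence $v$ back to $v$. It is thus a homology
isomorphism of simply connected spaces, and so an equivalence. By
Lemma~\ref{le:compare}, the restriction $X_c\to X_{c'}$ is an equivalence too.
On the other hand, any compact family of embeddings $f\in X_c$ becomes
null-homotopic in $X_{c'}$ for small $c'$: in the chart $\iota$, use the
homotopy $f(tx)/t$. Therefore $X_c$ is contractible.

Suppose now that $c\ge\la$, and choose $c'<\la$. We have just seen that
$\Emb(c',\mu)\to\SFr$ is an equivalence. By Lemma~\ref{le:compare}, $X_c$ is
then equivalent to the homotopy fiber of $\BB K_c\to\BB K_{c'}$.
Theorem~\ref{thm:BK} shows that $\BB K_c\simeq S^2$, that $\BB K_{c'}\simeq Q$,
and that the map is an isomorphism on $\pi_2$. It is thus the inclusion of the
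bottom cell.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(1) Theorem~\ref{thm:fiber} gives a weak equivalence with $S^2\times S^2$. By
Lemmas~\ref{le:local}(3), \ref{le:reparam} and \ref{le:compare}, the space
$\IEmb(c,\mu)$ is the quotient of the metrizable group $G$ by a closed subgroup,
and the quotient map has local sections. So it is metrizable, and is locally a
retract of an open subset of the Fr\'echet manifold $G$. Such a space is an
absolute neighborhood retract and has the homotopy type of a CW-complex
\cite{Pa}. The weak equivalence is therefore a homotopy equivalence.

(2) The pair $(Q,S^2)$ is $3$-connected, so $X_c$ is $2$-connected. The class
$u$ defines a map $Q\to\CP^2$, which is a rational equivalence because
$u^2\ne0$. Thus $Q$ has rational homotopy $\Q$ in degrees $2$ and $5$, while
$S^2$ has $\Q$ in degrees $2$ and $3$. It follows that $X_c$ has rational
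homotopy $\Q$ in degrees $3$ and $4$, and none elsewhere.

Write $E=\IEmb(c,\mu)$. The homotopy sequence of $X_c\to E\to S^2\times S^2$
shows that $E$ is simply connected with $\pi_2(E)=\Z^2$. It also gives
$$
0\to\Q\to\pi_3(E)\otimes\Q\to\Q^2\to0,\qquad \pi_4(E)\otimes\Q=\Q,
$$
and the vanishing of all higher rational homotopy groups.

Finally, let $E'\to E$ be the principal $T^2$-bundle that kills $\pi_2$. The
rational homotopy of $E'$ is $\Q^3$ in degree $3$ and $\Q$ in degree $4$. Its
only rational $k$-invariant lies in $H^5(K(\Q^3,3);\Q)=0$. Hence $E'$ is
rationally $K(\Q^3,3)\times K(\Q,4)$, and has cohomology in arbitrarily high
degrees. This would be impossible if $E$ were homotopy equivalent to a
finite-dimensional complex.
\end{proof}

\end{document}
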